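\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\vad}{v^\eps_{\rm ad}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{The Nonlinear Quantum Adiabatic Approximation\\ on the Whole Time Interval}
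\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Fermanian-Kammerer and Joye proved a short-time adiabatic theorem for Schr\"odinger equations whose Hamiltonian depends on finitely many populations of the state. They assume a real Hamiltonian, a small nonlinearity and a spectrum made of isolated eigenvalues. We replace these hypotheses by the boundedness of the linearised propagator, a condition which is also necessary for a stable approximation. We obtain an error $O(\eps)$ on the whole time interval as soon as three-wave resonances occur for a null set of times. The result covers excited states, complex Hamiltonians and unbounded operators with continuous spectrum. Under the original spectral hypothesis, we determine exactly on which intervals the approximation holds, resonances or not. An example in $\C^3$ shows that a persistent resonance can produce an error of order one, however small the nonlinearity.

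\medskip
\noindent{\bf Keywords}: Nonlinear adiabatic theorem, averaging, three-wave resonance.

\section{Introduction}

Let $e_1,\dots,e_p$ be orthonormal vectors of a separable Hilbert space $\cH$, and set $[v]=(|\bra e_j|v\ket|^2)_{1\le j\le p}$. Given self-adjoint operators $H(t,x)$, we study the normalised solutions of
\begin{equation}\label{nlad}
i\eps\partial_t v^\eps(t)=H(t,[v^\eps(t)])\,v^\eps(t),\qquad t\in[0,1],
\end{equation}
as $\eps\in(0,1]$ tends to zero. An {\it instantaneous nonlinear eigenvector} is a smooth map $\omega:[0,1]\to\cH$ such that, for a smooth real function $\lambda$,
\begin{equation}\label{eigen}
H(t,[\omega(t)])\,\omega(t)=\lambda(t)\omega(t),\qquad \|\omega(t)\|=1,\qquad \bra\omega(t)|\dot\omega(t)\ket=0 .
\end{equation}
We ask whether the solution issued from $\omega(0)$ stays within $O(\eps)$ of $\omega(t)$, up to an explicit phase, for all $t\in[0,1]$. For linear equations, a gap around $\lambda(t)$ is enough \cite{K1}.

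\medskip

This framework is due to Fermanian-Kammerer and Joye \cite{FJ}. Their main result, Theorem~1.5 there, gives a positive answer near $t=0$. It assumes that $H$ is real and has finite spectrum, that $\partial_xH$ is small, and that the linearised generator is semisimple with real eigenvalues of constant multiplicity. Their Theorem~1.3 checks the last condition for generic real matrices. Their Theorem~1.6 treats unbounded operators with simple eigenvalues whose gaps grow at least like $j^\alpha$, $\alpha>1/2$. The proofs end with an inequality $X\le a+b\tau X^2$ for the rescaled error on $[0,\tau]$, and so give the estimate for $\tau\le(4ab)^{-1}$.

For local nonlinearities, weakly nonlinear regimes are treated in \cite{CF,Sp}, and small ground states of a potential with one bound state in \cite{GG}. Recently, Bachmann and Schraven \cite{BS} obtained the error $O(\eps)$ on the whole interval for the ground state of the trapped repulsive Gross--Pitaevskii equation. Their proof uses a coercive energy, so it needs a Hamiltonian structure and no spectrum below $\lambda$. Local nonlinearities are not of the form \eqref{nlad}, and we do not treat them.

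Equation \eqref{nlad} has no energy in general, and when it has one, that energy is typically indefinite near an excited state. We show that the time of validity is then governed by the resonances $\ell+\ell'+\ell''=0$ between frequencies of the linearised equation.

\subsection{Setup and main result}

Hypothesis {\bf H$_0$} is in force throughout. The other two are used only where stated.
\begin{enumerate}
\item[{\bf H$_0$}] $H(t,x)=H_0+W(t,x)$, where $H_0$ is self-adjoint with domain $\cD$. The operator $W(t,x)$ is bounded, self-adjoint, and $C^\infty$ in norm on a neighbourhood of $[0,1]\times[0,1]^p$.
\item[{\bf H$_1$}] $\|\partial_{x_j}W(t,x)\|\le\delta$ on $[0,1]\times[0,1]^p$, for $1\le j\le p$.
\item[{\bf H$_2$}] On $[0,1]\times[0,1]^p$, $H(t,x)$ has a continuous simple eigenvalue $\Lambda(t,x)$ at distance at least $g>0$ from the rest of its spectrum.
\end{enumerate}
Solutions of \eqref{nlad} are understood in the Duhamel sense with respect to $e^{-itH_0/\eps}$. For normalised data they are global, unique and normalised \cite[Section 4.1]{FJ}, and they depend continuously on the data. For data in $\cD$ they are $C^1$ with values in $\cD$ \cite[Theorem 6.1.5]{P}.

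We call $H$ {\it real} if it commutes with an antiunitary involution $\sC$ fixing the $e_j$. We call it {\it variational} if, for a smooth real function $f$,
\begin{equation}\label{var}
W(t,x)=W_{\rm lin}(t)+\sum_{j}\partial_{x_j}f(t,x)\,|e_j\ket\bra e_j| .
\end{equation}
The usual few-mode models of condensates and optical couplers are variational.

\medskip

Fix an instantaneous nonlinear eigenvector $\omega$, and put $\Omega=\omega(0)$. Kato's unitary $U(t)$ is defined by
\[
\dot U=KU,\qquad U(0)=1,\qquad K=|\dot\omega\ket\bra\omega|-|\omega\ket\bra\dot\omega| ,
\]
and satisfies $U(t)\Omega=\omega(t)$. Let $\Pi$ be the orthogonal projector onto $X=\Omega^\perp$. We regard $X$ as a {\it real} Hilbert space with scalar product $(z,z')=\re\bra z|z'\ket$, and write $J$ for multiplication by $i$ in $X$. Omitting the variable $t$, we set, for $z\in X$,
\begin{gather*}
L=U^*\big(H(t,[\omega])-\lambda\big)U,\qquad W_j=U^*\partial_{x_j}W(t,[\omega])U,\qquad b=U^*\dot\omega\in X,\\
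y_j(z)=2\re\big(\bra\omega|e_j\ket\bra e_j|Uz\ket\big),\qquad Gz=\sum_j y_j(z)\,\Pi W_j\Omega,\qquad \kappa(z)=\sum_jy_j(z)\bra\Omega|W_j\Omega\ket .
\end{gather*}
Since $L\Omega=0$, the operator $L$ acts in $X$, and spectral statements about $L$ refer to this restriction. The generator of the linearised equation is the real-linear operator
\[
A(t)=-J\big(L(t)+G(t)\big)\quad\text{on }X.
\]
We check in Section~\ref{sec:red} that $A(t)-A(0)$ is bounded and smooth in norm. We say that $\omega$ is {\it non-degenerate} if $A(t)$ has a bounded inverse for every $t$.

\begin{prop}\label{prop:eig}
Assume {\bf H$_1$} and {\bf H$_2$} with $2\delta<g$. Then there is an instantaneous nonlinear eigenvector on all of $[0,1]$ with $\lambda(t)=\Lambda(t,[\omega(t)])$, unique up to a constant phase. It is non-degenerate, and it can be chosen real if $H$ is real. The condition $2\delta<g$ cannot be weakened.
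\end{prop}

For non-degenerate $\omega$, the approximate solution is
\begin{equation}\label{vad}
\vad(t)=e^{-\frac i\eps\int_0^t\lambda+i\gamma(t)}\,\omega(t),\qquad
\gamma(t)=-\int_0^t\kappa(\beta)\,ds,\qquad \beta=A^{-1}b .
\end{equation}
The estimate we want on an interval $[0,t_1]$ is
\begin{equation}\label{goal}
\sup_{0\le t\le t_1}\|v^\eps(t)-\vad(t)\|=O(\eps)\qquad\text{when } v^\eps(0)=\omega(0).
\end{equation}
We also consider its stable form, for $m,\tau>0$.
\begin{enumerate}
\item[{\bf A}$(m,\tau)$] There is $C$ such that, for all $\eps$ and $s$, every normalised solution with $\|v^\eps(s)-\vad(s)\|\le m\eps$ satisfies $\|v^\eps(t)-\vad(t)\|\le C\eps$ for $s\le t\le\min(s+\tau,1)$.
\end{enumerate}
Let $T^\eps(t,s)$ be the propagator of $\eps\dot u=A(t)u$, given by the Dyson series. Linear stability is the following property.
\begin{enumerate}
\item[{\bf S}] $M:=\sup\{\|T^\eps(t,s)\|:\ 0\le s\le t\le1,\ 0<\eps\le1\}<\infty$.
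\end{enumerate}

To define resonances, let $F(t)=iA(t)$ act on the complexification $X_\C$ of $X$. Under the identification of $z$ with $(Uz,\overline{Uz})$, this is the operator $F(t)$ of \cite{FJ} restricted to its invariant subspace $\omega^\perp\times\overline\omega^\perp$. Let $\Sigma(t)$ be the set of its real eigenvalues. Since $A$ is real, $\Sigma(t)=-\Sigma(t)$. Put $n_t(\xi)=\|(F(t)-\xi)^{-1}\|$, with the value $\infty$ on the spectrum. A time $t$ is {\it non-resonant} if at least one of the following holds.
\begin{enumerate}
\item[{\bf N$_1$}] The $W_j(t)$ are compact, and $\ell+\ell'+\ell''\ne0$ for all $\ell,\ell',\ell''\in\Sigma(t)$.
\item[{\bf N$_2$}] For each $\ell\in\Sigma(t)$, $\ \sup_{\xi\in\R}\min\{n_t(\xi),n_t(\xi+\ell)\}<\infty$.
\end{enumerate}
Compactness is automatic in finite dimension and in the variational case. If $F(t)$ is bounded and its spectrum consists of finitely many eigenvalues, {\bf N$_2$} also just says that $\ell+\ell'+\ell''\neq0$ on $\Sigma(t)$.

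\begin{thm}\label{thm:main}
Let $\omega$ be a non-degenerate instantaneous nonlinear eigenvector.
\begin{enumerate}
\item[a)] {\bf S} holds if and only if for every $m$ there is $\tau>0$ such that {\bf A}$(m,\tau)$ holds.
\item[b)] Suppose that almost every $t\in[0,1]$ is non-resonant. Then {\bf S} holds if and only if {\bf A}$(m,1)$ holds for every $m$. In particular, {\bf S} implies \eqref{goal} on the whole of $[0,1]$.
\item[c)] If {\bf S} holds and $\dot\omega(0)=0$, then \eqref{goal} holds on $[0,1]$, whatever the resonances.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
i) The theorem assumes neither reality nor smallness, and it does not prescribe the nature of the spectrum. No transversality is required when a resonance is crossed.

ii) If $H$ and $\omega$ are real, then $\sC A\sC=-A$ and $\sC b=b$, so $\sC\beta=-\beta$. As $\kappa\circ\sC=\kappa$, we get $\gamma=0$, and \eqref{vad} is the approximation of \cite{FJ}. In general, $\gamma$ is the nonlinear correction to the Berry phase, derived formally by Liu and Fu \cite{LF}.

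iii) Conditions allowing resonances on a null set are known in homogenisation of mechanical systems \cite{Bo} and in nonlinear geometric optics \cite{JMR}. Here we do not assume that the linear flow can be diagonalised. We use instead the finite-rank structure of the nonlinearity.
\end{rem}

\subsection{Spectral conditions, for bounded and unbounded operators}

The hypothesis on $F$ in \cite[Theorem 1.5]{FJ} gives the following.
\begin{enumerate}
\item[{\bf D}] $F(t)=\sum_{j=1}^n\ell_j(t)\PP_j(t)$, where the $\ell_j$ are smooth, real, non-zero and pairwise distinct for all $t$, and the $\PP_j$ are smooth projectors with $\PP_j\PP_k=0$ for $j\ne k$ and $\sum_j\PP_j=1$.
\end{enumerate}

\begin{thm}\label{thm:crit}
There is an absolute constant $c_0>0$ such that $\omega$ is non-degenerate and {\bf S} holds in each of the following cases.
\begin{enumerate}
\item[a)] {\bf D} holds.
\item[b)] $H$ and $\omega$ are real, and {\bf H$_1$} holds with $\delta\le c_0g$. For every $t$, $L(t)$ has an orthonormal eigenbasis, with eigenvalues $\mu_j$ such that all the numbers $\pm\mu_j$ are at mutual distance at least $g>0$.
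\item[c)] $H$ is variational, and {\bf H$_1$} holds with $\delta\le c_0g$. For every $t$, $\dist\big(\sigma(L(t)),-\sigma(L(t))\big)\ge g>0$.
\end{enumerate}
\end{thm}

Case b) covers the situations of Theorems 1.3 and 1.6 of \cite{FJ}. It replaces $\alpha>1/2$ by $\alpha=0$, with a threshold independent of $p$ and of the dimension. For instance, it applies to the lowest state when $H_0=-\partial_y^2+y^2$, $W$ is real and $\|W\|\le 1/2$.

Case c) only asks that the rest of the spectrum stay away from its mirror image about $\lambda$. It allows crossings, degeneracies, continuous spectrum, magnetic fields, and Schr\"odinger operators in any dimension.

Non-resonance can also be read off $H$. Under {\bf H$_1$} one has $\|G\|\le2\delta$, see Section~\ref{sec:eig}. Hence, by a Neumann series, {\bf N$_2$} holds if $|\mu\pm\mu'\pm\mu''|\ge g>6\delta$ for all $\mu,\mu',\mu''\in\sigma(L(t))$.

For a variational ground state, resonances are harmless. This follows by transposing the energy method of \cite{BS} to \eqref{nlad}, and we include it for comparison with Theorem~\ref{thm:counter} below.

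\begin{prop}\label{prop:gs}
If $H$ is variational, {\bf H$_1$} holds and $L(t)\ge g>2\delta$ for all $t$, then \eqref{goal} holds on $[0,1]$.
\end{prop}

\subsection{Persistent resonances and the exact time of validity}

Assume {\bf D}, with no condition on resonances, and put $\phi_j(t)=\int_0^t\ell_j$. Let $\mathcal M$ be the set of weak-$*$ limits $\nu=(\nu_{jkl})$ in $L^\infty(0,1)^{n^3}$ of the family $(e^{i(\phi_j-\phi_k-\phi_l)/\eps})_{j,k,l}$ along sequences $\eps\to0$. Let $Q(t)$ be the quadratic part of the nonlinearity, given in \eqref{Q} and extended to $X_\C$ by bilinearity. For $\nu\in\mathcal M$, consider the $\eps$-independent equation
\begin{equation}\label{eff}
\dot a=\sum_j\PP_j\big(2Q(\beta,\PP_ja)-\dot\PP_ja\big)+\sum_{j,k,l}\nu_{jkl}\,\PP_jQ(\PP_ka,\PP_la),\qquad a(0)=-\beta(0).
\end{equation}

\begin{thm}\label{thm:exact}
Assume {\bf D} and let $t_1\in(0,1]$. Then \eqref{goal} holds on $[0,t_1]$ if and only if, for every $\nu\in\mathcal M$, the solution of \eqref{eff} exists on $[0,t_1]$.
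\end{thm}

If the $\ell_j$ are real analytic, $\mathcal M$ has one element: $\nu_{jkl}=1$ if $\ell_j\equiv\ell_k+\ell_l$, and $\nu_{jkl}=0$ otherwise. The estimate then holds exactly up to the blow-up time of a single quadratic equation. Blow-up does occur, and Kato's theorem has no nonlinear analogue based on a gap and a small $\delta$ alone.

\begin{thm}\label{thm:counter}
Let $\cH=\C^3$, $p=1$, $g=1/2$. Let $\delta\in(0,1/4)$ and $t_1\in(0,1]$ be arbitrary.
\begin{enumerate}
\item[a)] There is a real $H$ with simple eigenvalues, satisfying {\bf H$_0$}--{\bf H$_2$}, for which $F(t)$ is self-adjoint with eigenvalues $\pm1,\pm2$ for all $t$, and yet the solution issued from $\omega(0)$ satisfies
\[
\liminf_{\eps\to0}\ \sup_{0\le t\le t_1}\dist\big(v^\eps(t),\C\omega(t)\big)>0 .
\]
One may require either that $\Lambda$ be the lowest eigenvalue, or that $H$ be variational.
\item[b)] There is a real variational $H$, affine in $x$ and satisfying {\bf H$_0$}--{\bf H$_2$}, for which \eqref{goal} fails on every interval.
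\end{enumerate}
\end{thm}

The Hamiltonians in a) satisfy all the hypotheses of \cite[Theorem 1.3]{FJ}. The neighbourhood of $0$ in that theorem therefore cannot be taken to be the whole interval on which $\omega$ exists.

The mechanism in a) is the classical instability of an equilibrium at a $2:1$ resonance \cite{Ma}. Its relevance to adiabatic passage was pointed out in the physics literature by Itin and Watanabe \cite{IW}. We prove that the slow driving alone triggers it, from the exact datum $\omega(0)$.

\subsection{Organisation of the paper}

Section~\ref{sec:eig} proves Proposition~\ref{prop:eig}. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:crit} proves Theorem~\ref{thm:crit} and Proposition~\ref{prop:gs}. The two appendices contain the examples of Theorem~\ref{thm:counter}.

\section{Instantaneous nonlinear eigenvectors}\label{sec:eig}

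\subsection{Existence on the whole interval}

By the Riesz formula, the eigenprojector $P(t,x)=|\varphi\ket\bra\varphi|$ associated with $\Lambda(t,x)$ is smooth near $[0,1]\times[0,1]^p$, and so is $\Lambda$. Moreover,
\[
\partial_{x_k}P=|\varphi'\ket\bra\varphi|+|\varphi\ket\bra\varphi'|,\qquad \varphi'=-(H-\Lambda)^{-1}(1-P)(\partial_{x_k}W)\varphi,\qquad\|\varphi'\|\le\delta/g .
\]
The map $\Phi_t(x)=(\bra e_j|P(t,x)e_j\ket)_j$ sends $[0,1]^p$ to itself. By the Cauchy--Schwarz and Bessel inequalities,
\[
\|\partial_{x_k}\Phi_t\|_{\ell^1}\le2\sum_j|\bra e_j|\varphi\ket|\,|\bra e_j|\varphi'\ket|\le2\delta/g<1 .
\]
So $\Phi_t$ is a contraction for the $\ell^1$ norm. Its unique fixed point $x(t)$ is smooth by the implicit function theorem.

Put $P(t)=P(t,x(t))$. A unit vector $\omega$ satisfies $P(t,[\omega])\omega=\omega$ exactly when $\omega\in\Ran P(t)$. Solving $\dot\omega=[\dot P,P]\omega$ from a unit vector of $\Ran P(0)$ gives \eqref{eigen}. The condition $\bra\omega|\dot\omega\ket=0$ fixes the phase up to a constant. If $H$ is real, so is $P(t)$, and we start from a real vector.

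Finally, {\bf H$_1$} gives
\begin{equation}\label{normG}
\|Gz\|\le2\delta\sum_j|\bra e_j|\omega\ket|\,|\bra e_j|Uz\ket|\le2\delta\|z\| .
\end{equation}
Since $\|L^{-1}\|\le1/g$, the operator $L+G$ is invertible.

\subsection{Optimality of the threshold}

We use the nonlinear Landau--Zener model, whose loop is well known \cite{WN}. With the Pauli matrices and $p=2$, let
\[
H(t,x)=\tfrac g2\sigma_1-\big(\vartheta(2t-1)+\delta(x_1-x_2)\big)\sigma_3,\qquad\vartheta>0 .
\]
It satisfies {\bf H$_1$}, and {\bf H$_2$} for the lower eigenvalue. For $m=x_1-x_2$, the fixed point equation reads
\[
\vartheta(2t-1)=h(m):=\frac{gm}{2\sqrt{1-m^2}}-\delta m .
\]
If $2\delta=g$, then $m(1/2)=0$ and $h'(0)=0$, so $m(t)$ is not differentiable. If $2\delta>g$, then $h$ has three zeros. For $\vartheta$ large, a continuous solution goes from near $-1$ to near $1$. It would have to pass through all three zeros at the single time $t=1/2$, which is impossible. This completes the proof of Proposition~\ref{prop:eig}. \qed

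\section{The adiabatic estimates}\label{sec:main}

We first state two lemmas and deduce Theorem~\ref{thm:main}. The lemmas are proved in the next two subsections.

\subsection{Proof of Theorem \ref{thm:main}}

As long as $\bra\omega|v^\eps\ket\ne0$, define $\alpha\in\C$ and $z,u\in X$ by
\begin{equation}\label{coord}
v^\eps=e^{-\frac i\eps\int_0^t\lambda+i\gamma}\,\alpha\,U(\Omega+z),\qquad z=\eps(\beta+\eps\beta_1+u),\qquad\beta_1=A^{-1}\big(\dot\beta-Q(\beta,\beta)\big).
\end{equation}
Here $Q(t):X\times X\to X$ is the symmetric real-bilinear map given by
\begin{equation}\label{Q}
\begin{split}
Q(z,z)=-J\Big[&\sum_jy_j(z)\,\Pi W_jz-\kappa(z)z+\frac12\sum_{j,k}y_j(z)y_k(z)\,\Pi W_{jk}\Omega\\
&+\sum_j\big(|\bra e_j|Uz\ket|^2-|\bra e_j|\omega\ket|^2\|z\|^2\big)\Pi W_j\Omega\Big],
\end{split}
\end{equation}
with $W_{jk}=U^*\partial_{x_j}\partial_{x_k}W(t,[\omega])U$. Since $|\alpha|^2=(1+\|z\|^2)^{-1}$, these coordinates remain valid as long as $u$ is bounded.

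\begin{lem}\label{lem:red}
For each $\rho$ there is $C_\rho$ with the following property. If $\|u\|\le\rho$ on $[s,t]$, then $|\alpha(t)-\alpha(s)|\le C_\rho\eps$ and
\begin{equation}\label{duh}
u(t)=T^\eps(t,s)u(s)+\int_s^tT^\eps(t,\sigma)\big[2Q(\beta,u)+Q(u,u)+r\big](\sigma)\,d\sigma,\qquad\|r\|\le C_\rho\eps .
\end{equation}
\end{lem}

\begin{lem}\label{lem:av}
Let $t$ be non-resonant, and write $A=A(t)$, $Q=Q(t)$. If $\|e^{\tau A}\|\le M$ for all $\tau\ge0$, then
\[
\eta_R(t):=\sup_{\|u\|\le1}\Big\|\frac1R\int_0^Re^{(R-\tau)A}Q(e^{\tau A}u,e^{\tau A}u)\,d\tau\Big\|\longrightarrow0\qquad(R\to\infty).
\]
\end{lem}

Only small $\eps$ matter, because $\|v^\eps-\vad\|\le2$ and $\|T^\eps\|\le e^{C/\eps}$. Put $m_0=\sup_t(\|\beta\|+\|\beta_1\|)$. We have
\[
\|v^\eps-\vad\|^2=|\alpha-1|^2+|\alpha|^2\|z\|^2 .
\]
So $\|v^\eps-\vad\|\le m\eps\le1/2$ implies $|\alpha-1|\le m\eps$ and $\|u\|\le m':=2m+m_0$. Conversely, if $|\alpha(s)-1|\le m\eps$ and $\|u\|\le\rho$ on $[s,t]$, Lemma~\ref{lem:red} gives $\|v^\eps(t)-\vad(t)\|\le C_{m,\rho}\,\eps$. {\it Our adiabatic estimates are therefore equivalent to bounds on $u$ that are uniform in $\eps$.}

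\medskip
\noindent{\it Sufficiency in a), and c).} Assume {\bf S}. As long as $\|u\|\le\rho$, equation \eqref{duh} and Gronwall's lemma give
\begin{equation}\label{gron}
\|u(t)\|\le M\big(\|u(s)\|+C_\rho\eps\big)e^{C_1(1+\rho)(t-s)},
\end{equation}
where $C_1=1+M(1+2m_0)\sup_t\|Q\|$.

For a), take $\rho=3M(m'+1)$ and $\tau=1/(C_1(1+\rho))$. For small $\eps$ and $t-s\le\tau$, the right side of \eqref{gron} is less than $\rho$. By continuity, $\|u\|$ never reaches $\rho$ on that interval.

For c), we have $\beta(0)=0$, so $u(0)=-\eps\beta_1(0)$. The same argument applies on $[0,1]$ with $\rho=1$.

\medskip
\noindent{\it Sufficiency in b).} Fix $R$. On an interval $[\sigma,\sigma+\eps R]\subset[0,1]$, the generator differs from $A(\sigma)$ by a bounded operator of norm $O(\eps R)$. Duhamel's formula and \eqref{duh} give, for $0\le\tau\le\tau'\le R$ and while $\|u\|\le\rho$,
\begin{equation}\label{frozen}
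\begin{split}
T^\eps(\sigma+\eps\tau',\sigma+\eps\tau)&=e^{(\tau'-\tau)A(\sigma)}+O_R(\eps),\\
u(\sigma+\eps\tau)&=e^{\tau A(\sigma)}u(\sigma)+O_{R,\rho}(\eps).
\end{split}
\end{equation}
These estimates are uniform in $\sigma$ and do not use {\bf S}. With {\bf S}, the first one shows that $\|e^{\tau A(\sigma)}\|\le M$ for all $\tau\ge0$ and $\sigma<1$. The continuous functions $\eta_R$ are thus bounded uniformly in $R$. By Lemma~\ref{lem:av} and dominated convergence, $\int_0^1\eta_R\to0$.

Suppose that $\|u\|\le\rho$ on $[s,t]$, and let $\Psi(\sigma)=T^\eps(t,\sigma)Q(\sigma)(u(\sigma),u(\sigma))$. If $t-s\le\eps R$, then $\int_s^t\Psi=O_{R,\rho}(\eps)$. Otherwise,
\[
\int_s^t\Psi(\sigma)\,d\sigma=\int_s^{t-\eps R}\frac1R\int_0^R\Psi(\sigma+\eps\tau)\,d\tau\,d\sigma+O_{R,\rho}(\eps).
\]
By \eqref{frozen}, with $A$, $Q$ and $u$ evaluated at $\sigma$,
\[
\Psi(\sigma+\eps\tau)=T^\eps(t,\sigma+\eps R)\Big[e^{(R-\tau)A}Q(e^{\tau A}u,e^{\tau A}u)+O_{R,\rho}(\eps)\Big].
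\]
In both cases,
\begin{equation}\label{quad}
\Big\|\int_s^t\Psi(\sigma)\,d\sigma\Big\|\le M\rho^2\int_0^1\eta_R+C_{R,\rho}\,\eps .
\end{equation}
Now take $\rho=2(Mm'+1)e^{C_1}$. Choose $R$ so that the first term on the right of \eqref{quad} is at most $1/2$. For small $\eps$, and as long as $\|u\|\le\rho$, equation \eqref{duh} gives
\[
\|u(t)\|\le Mm'+1+C_1\int_s^t\|u(\sigma)\|\,d\sigma,\qquad\text{hence}\qquad\|u(t)\|\le\rho/2 .
\]
By continuity this bound holds on $[s,1]$, which proves {\bf A}$(m,1)$.

\medskip
\noindent{\it Necessity.} Assume {\bf A}$(m,\tau)$ for $m=1+m_0$ and some $\tau>0$. Given $s$ and $\|u_0\|\le1$, take the solution with $u(s)=u_0$ and $\alpha(s)>0$. It satisfies $\|v^\eps(s)-\vad(s)\|\le\|z(s)\|\le m\eps$. So for small $\eps$ we have $\|u\|\le\rho$ on $[s,\min(s+\tau,1)]$, with $\rho$ independent of $\eps$, $s$ and $u_0$. Solve \eqref{duh} for $T^\eps(t,s)u_0$ and take the supremum over $u_0$. This gives
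\[
\|T^\eps(t,s)\|\le\rho+C\int_s^t\|T^\eps(t,\sigma)\|\,d\sigma,\qquad0\le t-s\le\tau .
\]
Gronwall's lemma in the variable $s$ yields $\|T^\eps(t,s)\|\le\rho e^{C}$. Composing at most $\lceil1/\tau\rceil$ such propagators gives {\bf S}. \qed

\subsection{The equation in the moving frame}\label{sec:red}

The vector $H_0\omega=\lambda\omega-W(t,[\omega])\omega$ is smooth in $t$, and $H_0$ is closed. So $\omega$ is smooth in the graph norm. It follows that $U$ and $U^*$ preserve $\cD$, and that $\partial_t(U^*H_0U)=U^*[H_0,K]U$ extends to a smooth family of bounded operators. Hence $L(t)-L(0)$ and $A(t)-A(0)$ are bounded and smooth, and so is $A(t)^{-1}$ when $\omega$ is non-degenerate.

\begin{proof}[Proof of Lemma \ref{lem:red}]
By continuous dependence, we may assume $v^\eps(s)\in\cD$. The vector $w=e^{\frac i\eps\int_0^t\lambda}U^*v^\eps$ solves
\begin{equation}\label{eqw}
i\eps\dot w=(L+V-i\eps\widetilde K)w,\qquad\widetilde K=|b\ket\bra\Omega|-|\Omega\ket\bra b|,
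\end{equation}
where $V=U^*\big(W(t,[Uw])-W(t,[\omega])\big)U$. Insert $w=\alpha e^{i\gamma}(\Omega+z)$ and project on $\Omega$ and on $X$:
\begin{align}
i\eps(\dot\alpha/\alpha+i\dot\gamma)&=\theta:=\bra\Omega|V(\Omega+z)\ket+i\eps\bra b|z\ket,\label{eqa}\\
i\eps\dot z&=Lz+\Pi V(\Omega+z)-i\eps b-\theta z.\label{eqz}
\end{align}
The operator $V$ depends only on $t$ and $z$, since
\[
[Uw]_j=\frac{|\bra e_j|\omega+Uz\ket|^2}{1+\|z\|^2}=[\omega]_j+y_j(z)+|\bra e_j|Uz\ket|^2-[\omega]_j\|z\|^2+O(\|z\|^3).
\]
Taylor's formula turns \eqref{eqz} into
\[
\eps\dot z=Az-\eps b+Q(z,z)+O(\|z\|^3+\eps\|z\|^2).
\]
Substitute \eqref{coord}, and use $A\beta=b$ and $A\beta_1=\dot\beta-Q(\beta,\beta)$. We obtain
\begin{equation}\label{equ}
\dot u=\eps^{-1}Au+2Q(\beta,u)+Q(u,u)+O_\rho(\eps),
\end{equation}
which gives \eqref{duh}.

Next, $\theta=\eps\kappa(\beta+u)+O_\rho(\eps^2)$ and $\dot\gamma=-\kappa(\beta)$. So \eqref{eqa} reads $\dot\alpha/\alpha=-i\kappa(u)+O_\rho(\eps)$. By \eqref{equ},
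\[
\kappa(u)=\eps\frac d{dt}\kappa(A^{-1}u)+O_\rho(\eps).
\]
Therefore $\int_s^t\dot\alpha/\alpha=O_\rho(\eps)$. Since $|\alpha|\le1$, the bound on $\alpha$ follows.
\end{proof}

\subsection{Averaging the quadratic term}

We prove Lemma~\ref{lem:av}. By \eqref{Q}, there are finitely many vectors $a_k,c\in X$ and bounded real-linear operators $B_k$ such that
\[
Q(z,z)=\sum_k(a_k,z)B_kz+(z,z)c .
\]
If the $W_j$ are compact, each $B_k$ can be taken either compact or equal to $J$.

For $u,u'$ in the unit ball of $X$, put $\varphi(\tau)=e^{\tau A}u$ and $\psi(\tau)=e^{(R-\tau)A^*}u'$. Both are bounded by $M$ on $[0,R]$. Let $\EE$ denote the mean over $[0,R]$, and extend $(\cdot,\cdot)$ sesquilinearly to $X_\C$. We must show that
\begin{equation}\label{tri}
\EE\Big[\sum_k(a_k,\varphi)(\psi,B_k\varphi)+(\psi,c)(\varphi,\varphi)\Big]\to0 .
\end{equation}
All limits below are for $R\to\infty$, uniformly in $u$ and $u'$.

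\medskip
\noindent{\it Step 1: scalar factors.} Let $a\in X$ and $\eta>0$. We claim that there are a finite set $\Sigma'\subset\Sigma$ and a constant $C$, independent of $R,u,u'$, such that for large $R$
\begin{equation}\label{ap}
(a,\varphi(\tau))=\sum_{\ell\in\Sigma'}c_\ell e^{i\ell\tau}+r(\tau),\qquad|c_\ell|\le C,\qquad\EE|r|\le\eta,
\end{equation}
and that the same holds for $(a,\psi(\tau))$.

We use the Jacobs--de Leeuw--Glicksberg theorem \cite[Theorem V.2.8]{EN}. For a bounded strongly continuous semigroup on a Hilbert space, it says that every vector is a sum $a'+a''$ with two properties. The vector $a'$ lies in the closed span of the eigenvectors of the generator with imaginary eigenvalues. The orbit of $a''$ has $0$ in its weak closure. We apply this to $e^{\tau A^*}$ on $X_\C$, writing $(a,\varphi(\tau))=(e^{\tau A^*}a,u)$.

The mean ergodic theorem \cite[Section V.4]{EN} gives $X_\C=\ker(A-i\ell)\oplus\overline{\Ran}(A-i\ell)$ for real $\ell$. So the imaginary eigenvalues of $A^*$ belong to $i\Sigma$. Approximating $a'$ by a finite sum of eigenvectors produces the sum in \eqref{ap}, with a uniformly small error.

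The contribution of $a''$ is small in mean, uniformly in $u$. Results of this kind go back to \cite{JL}; here is a direct argument. Let $x(\tau)=e^{\tau A^*}a''$. Given $N$, choose $\tau_1,\dots,\tau_N\ge0$ successively so that $|(x(\tau_j),x(\tau_k))|\le1/N$ for $j\ne k$. The Gram matrix of these vectors has norm at most $C_0=M^2\|a''\|^2+1$. Hence
\[
\sum_{k=1}^N|(x(\tau+\tau_k),u)|^2=\sum_{k=1}^N|(x(\tau_k),\varphi(\tau))|^2\le C_0M^2 .
\]
Averaging in $\tau$ gives $\EE|(x,u)|^2\le C_0M^2/N+O_N(1/R)$. This proves \eqref{ap}. For $\psi$, exchange $A$ and $A^*$ and replace $\tau$ by $R-\tau$.

We apply \eqref{ap} to $(a_k,\varphi)$ and $(\psi,c)$. It remains to show, for each fixed $\ell\in\Sigma$ and $B=B_k$, that
\begin{equation}\label{bil}
\EE\big[e^{i\ell\tau}(\psi,B\varphi)\big]\to0,\qquad\EE\big[e^{i\ell\tau}(\varphi,\varphi)\big]\to0 .
\end{equation}

\noindent{\it Step 2: the case {\bf N$_1$}.} If $B$ has rank one, $(\psi,B\varphi)$ and $(\varphi,B\varphi)$ are products of two scalar factors. Apply \eqref{ap} to one factor, and then with a smaller $\eta$ to the other. Since $\EE\,e^{i(\ell+\ell'+\ell'')\tau}\to0$ for $\ell',\ell''\in\Sigma$, we get
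\[
\EE\big[e^{i\ell\tau}(\psi,B\varphi)\big]\to0,\qquad\EE\big[e^{i\ell\tau}(\varphi,B\varphi)\big]\to0 .
\]
By approximation in norm, this extends to compact $B$.

The remaining terms are $(\psi,J\varphi)$ and $(\varphi,\varphi)$. The operator $JL$ is skew-adjoint and commutes with $J$. Therefore
\[
\frac d{d\tau}(\psi,J\varphi)=(\psi,[JG,J]\varphi),\qquad\frac d{d\tau}(\varphi,\varphi)=-2(\varphi,JG\varphi),
\]
first for $u,u'\in\cD$, and then in general by density. Non-degeneracy gives $\ell\ne0$. An integration by parts, with boundary terms $O(1/R)$, thus reduces these two terms to the finite-rank case.

\medskip
\noindent{\it Step 3: the case {\bf N$_2$}.} Choose $C_2$ so that, with $E=\{\xi\in\R:n_t(\xi)\le C_2\}$, every $\xi$ satisfies $\xi\in E$ or $\xi+\ell\in E$. Let $\hat\varphi(\xi)=\int_0^Re^{i\xi\tau}\varphi(\tau)\,d\tau$, and define $\hat\psi$ likewise. By Plancherel's theorem, both have $L^2(\R)$ norm $O(\sqrt R)$.

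On $E$ they are smaller. Indeed, for $\xi\in E$,
\[
\hat\varphi(\xi)=(A+i\xi)^{-1}\big(e^{i\xi R}\varphi(R)-u\big),\qquad(A+i\xi)^{-1}=\big(1-(A+i\xi)^{-1}\big)(A+i\xi-1)^{-1},
\]
and $\|(A+i\xi)^{-1}\|=n_t(\xi)\le C_2$. Moreover, for any vector $x$,
\[
\int_\R\|(A+i\xi-1)^{-1}x\|^2d\xi=2\pi\int_0^\infty e^{-2\tau}\|e^{\tau A}x\|^2d\tau\le\pi M^2\|x\|^2 .
\]
Hence $\|\hat\varphi\|_{L^2(E)}=O(1)$. The same argument with $(A+i\xi)^*$ gives $\|\hat\psi\|_{L^2(E)}=O(1)$. Split the integral below into the sets $\xi\in E$ and $\xi\notin E$, and use the Cauchy--Schwarz inequality:
\[
\EE\big[e^{i\ell\tau}(\psi,B\varphi)\big]=\frac1{2\pi R}\int_\R\big(\hat\psi(\xi),B\hat\varphi(\xi+\ell)\big)\,d\xi=O(R^{-1/2}).
\]
The same holds with $\varphi$ in place of $\psi$ and $B=1$. This proves \eqref{bil}, hence \eqref{tri}. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

We filter out the oscillations, as is usual for fast singular limits \cite{Sc}. Put $a^\eps=\sum_je^{i\phi_j/\eps}\PP_ju$, so that $u=\sum_je^{-i\phi_j/\eps}\PP_ja^\eps$. The norms of $u$ and $a^\eps$ are uniformly comparable, and $a^\eps(0)=-\beta(0)+O(\eps)$. As long as $a^\eps$ is bounded, \eqref{equ} reads $\dot a^\eps=Z^\eps(t,a^\eps)+O(\eps)$, where
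\[
Z^\eps(t,a)=\sum_{j,k}e^{i(\phi_j-\phi_k)/\eps}\PP_j\big(2Q(\beta,\PP_ka)-\dot\PP_ka\big)+\sum_{j,k,l}e^{i(\phi_j-\phi_k-\phi_l)/\eps}\PP_jQ(\PP_ka,\PP_la).
\]
For $j\ne k$ the phase $\phi_j-\phi_k$ has no critical point, so $e^{i(\phi_j-\phi_k)/\eps}\to0$ weakly-$*$.

Take a sequence $\eps\to0$ defining some $\nu\in\mathcal M$. Write \eqref{eff} as $\dot a=Z(t,a)$, and suppose that $a$ exists on $[0,t']$. Then
\[
\sup_{t\le t'}\Big\|\int_0^t(Z^\eps-Z)(\sigma,a(\sigma))\,d\sigma\Big\|\to0 .
\]
Indeed, the integrand is a finite sum of fixed continuous vector functions multiplied by bounded scalars that tend to $0$ weakly-$*$. Approximating the vector functions by step functions gives convergence for each $t$, and equicontinuity makes it uniform. The fields $Z^\eps$ are Lipschitz on bounded sets, uniformly in $\eps$ and $t$. Gronwall's lemma, applied while $\|a^\eps-a\|\le1$, shows that $a^\eps\to a$ uniformly on $[0,t']$ along the sequence.

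If some solution of \eqref{eff} does not exist on $[0,t_1]$, it is unbounded on its interval of existence. Then $u$ cannot be bounded on $[0,t_1]$ uniformly in $\eps$, and \eqref{goal} fails.

Conversely, suppose that \eqref{goal} fails. Choose $\eps\to0$ along which $\eps^{-1}\sup_{[0,t_1]}\|v^\eps-\vad\|\to\infty$. By weak-$*$ compactness, a subsequence defines some $\nu\in\mathcal M$. The corresponding solution cannot exist on $[0,t_1]$, since $u$ would then be bounded along that subsequence. \qed

\section{Stability from spectral conditions}\label{sec:crit}

\subsection{Invariant norms}

We use Kato's stability argument \cite{K2}.

\begin{lem}\label{lem:norm}
Let $|\cdot|_t$ be norms on $X_\C$, uniformly equivalent to $\|\cdot\|$, with $|u|_t\le e^{C|t-t'|}|u|_{t'}$. If $e^{\tau A(t)}$ preserves $|\cdot|_t$ for all $\tau$ and $t$, then {\bf S} holds.
\end{lem}

\begin{proof}
Replace $A$ by the step function with values $A(t_k)$ on a partition of $[s,t]$. Its propagator is a product of operators $e^{\tau_kA(t_k)}$. Changing norms at each $t_k$ costs a total factor of at most $e^C$. So the product is bounded independently of $\eps$ and of the partition. For fixed $\eps$, it converges to $T^\eps(t,s)$ as the mesh tends to $0$, because $A(t)-A(0)$ is continuous in norm.
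\end{proof}

Case a) of Theorem~\ref{thm:crit} follows with $|u|_t^2=\sum_j\|\PP_j(t)u\|^2$.

\subsection{Proof of Theorem \ref{thm:crit} b) and c)}

Dividing $F$ by $g$ does not affect invariant norms, so we take $g=1$. The operator $\cJ=-iJ$ is a self-adjoint involution of $X_\C$. Write
\[
F=F_0+F_1,\qquad F_0=\cJ L,\qquad F_1=\cJ G .
\]
Then $\|F_1\|\le2\delta$ by \eqref{normG}. The operator $F_0$ is self-adjoint, with spectrum $\pm\sigma(L)$ on the subspace $\cJ=\pm1$. In both cases $\|F_0^{-1}\|\le2$, so $\omega$ is non-degenerate if $\delta<1/4$.

In case b), let $\Pi_j$ be the rank-one eigenprojectors of $F_0(t)$. In case c), let them be the two projectors $\Pi_\pm=(1\pm\cJ)/2$. The corresponding parts of $\sigma(F_0)$ are at mutual distance at least $1$. Put $\DD Y=\sum_j\Pi_jY\Pi_j$ for bounded $Y$, so that $\|\DD\|\le1$.

We block-diagonalise $F$. At fixed $t$, results of this type are known \cite{AMT,MS}. We need Lipschitz dependence on $t$, which we get from the Fourier solution of the commutator equation in \cite{BDM}.

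Fix $h\in\mathcal S(\R)$ such that $\hat h(\xi)=\int h(s)e^{is\xi}ds$ is supported in $(-1,1)$ and $\hat h(0)=1$. Write $Y(s)=e^{isF_0}Ye^{-isF_0}$. If $Y=\Pi_jY\Pi_k$ with $j\ne k$, then $\int h(s)Y(s)\,ds=0$. For $Y$ of rank one this follows from the spectral theorem, and it extends by strong approximation. Hence $\int h(s)(Y-\DD Y)(s)\,ds=0$ for every $Y$. Define
\[
k(s)=-i\Big(\mathbf 1_{s>0}-\int_{-\infty}^sh\Big),\qquad\Gamma Y=\int k(s)\,(Y-\DD Y)(s)\,ds .
\]
The function $k$ decays rapidly, $\|\Gamma\|\le N:=2\|k\|_{L^1}$, and $\DD\Gamma=0$. As $k'=-i(\delta_0-h)$, the strong derivative of $(\Gamma Y)(s)$ at $s=0$ is $i(Y-\DD Y)$. So $\Gamma Y$ preserves the domain of $F_0$, and
\[
[F_0,\Gamma Y]=Y-\DD Y .
\]
The map $\DD$ is constant in $t$ in case c), and equals $Y\mapsto\int h(s)Y(s)\,ds$ in case b). Since $\|e^{isF_0(t)}-e^{isF_0(t')}\|\le C|s||t-t'|$, both $\DD$ and $\Gamma$ are Lipschitz in $t$.

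Consider the equation
\[
\Theta=\Gamma\big(\Theta Z-F_1(1+\Theta)\big),\qquad\text{where }Z=\DD\big(F_1(1+\Theta)\big).
\]
On the ball $\|\Theta\|\le1/2$, the right side has norm at most $9N\delta/2$ and Lipschitz constant at most $6N\delta$. Take $c_0=\min\{1/5,1/(12N)\}$. Then there is a unique fixed point $\Theta(t)$ in the ball, and it is Lipschitz in $t$. We have $\DD\Theta=0$, hence $\DD(\Theta Z)=0$, and so $[F_0,\Theta]=\Theta Z-F_1(1+\Theta)+Z$. That is,
\[
F(1+\Theta)=(1+\Theta)(F_0+Z),\qquad e^{\tau A}=(1+\Theta)e^{-i\tau(F_0+Z)}(1+\Theta)^{-1}.
\]

\noindent{\it Case b).} Extend $\sC|_X$ antilinearly to $X_\C$. The extension commutes with $F_0$ and $F_1$. So $F_1$ has a real matrix in a suitable orthonormal eigenbasis of $F_0$. The maps $\DD$ and $\Gamma$ preserve real matrices, the latter because it divides off-diagonal entries by differences of eigenvalues. Thus $Z$ is real and diagonal, and $F_0+Z$ is self-adjoint. Lemma~\ref{lem:norm} applies with $|u|_t=\|(1+\Theta(t))^{-1}u\|$.

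\medskip
\noindent{\it Case c).} By \eqref{var},
\[
(Gz,z')=\frac12\sum_{j,k}\partial_{x_j}\partial_{x_k}f(t,[\omega])\,y_j(z)y_k(z'),
\]
so $L+G$ is self-adjoint. The group $e^{\tau A}$ therefore preserves the indefinite form $q(u)=(u,\cJ u)$. It also commutes with $\PP_\pm=(1+\Theta)\Pi_\pm(1+\Theta)^{-1}$. If $w\in\Ran\Pi_\pm$, then $\Theta w\in\Ran\Pi_\mp$, and so
\[
\pm q\big((1+\Theta)w\big)=\|w\|^2-\|\Theta w\|^2\ge\tfrac34\|w\|^2 .
\]
Hence $|u|_t^2=q(\PP_+u)-q(\PP_-u)$ is invariant, uniformly positive and Lipschitz in $t$. Lemma~\ref{lem:norm} applies. \qed

\subsection{Proof of Proposition \ref{prop:gs}}

Non-degeneracy follows from \eqref{normG}. As in \cite{BS}, we use the energy in the moving frame. Let $w$ solve \eqref{eqw} with $w(0)=\Omega$. Put $x=[Uw]$, $x^0=[\omega]$, $d=\|\Pi w\|$, and
\[
\mathcal E(t,w)=\bra w|(L-i\eps\widetilde K)w\ket+\Phi,\qquad\Phi=f(t,x)-f(t,x^0)-\nabla_xf(t,x^0)\cdot(x-x^0).
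\]
Equation \eqref{eqw} is Hamilton's equation for $\mathcal E$. So $\frac d{dt}\mathcal E=\partial_t\mathcal E$ along the solution, and $\mathcal E(0,\Omega)=0$.

The operator $D=|w\ket\bra w|-|\Omega\ket\bra\Omega|$ has trace norm $2d$, and $x_j-x^0_j=\bra U^*e_j|DU^*e_j\ket$. Hence $\|x-x^0\|_{\ell^1}\le2d$, and $\partial_t(x-x^0)=O(d)$ at fixed $w$. By {\bf H$_1$}, $|\partial_{x_j}\partial_{x_k}f|\le\delta$. Taylor's formula gives $|\Phi|\le2\delta d^2$ and $|\partial_t\Phi|\le Cd^2$.

Moreover $\dot L\Omega=0$, while $\widetilde K$ and its derivative are off-diagonal for $\C\Omega\oplus X$. Therefore
\[
(g-2\delta)d(t)^2-C\eps d(t)\le\mathcal E(t,w(t))\le C\int_0^t(d^2+\eps d)\,ds .
\]
Gronwall's lemma gives $d=O(\eps)$. Since $\|z\|=d/\sqrt{1-d^2}$, the vector $u$ is bounded on $[0,1]$, and \eqref{goal} follows. \qed

\appendix
\section{Breakdown at a persistent resonance}

We prove Theorem~\ref{thm:counter} a). Index the coordinates of $\C^3$ by $0,1,2$, and put
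\[
e_1=\frac1{\sqrt3}\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad\Omega=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad\sK=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
The rotations $e^{t\sK}$ fix $e_1$. For $\varsigma=\pm1$, $c=(1,1,-\varsigma)$, $q=13/t_1$ and $\eta>0$, let
\[
H(t,x)=e^{t\sK}\Big(\diag(0,1,2\varsigma)+\chi(x-\tfrac13)\,|c\ket\bra c|\Big)e^{-t\sK},\qquad\chi(y)=q\eta^2\sin^2(y/\eta).
\]
This matrix is real, $\|\partial_xH\|\le3q\eta$, and its eigenvalues are within $3q\eta^2$ of $0,1,2\varsigma$. Fix $\eta$ small. Then {\bf H$_1$} holds, {\bf H$_2$} holds for the eigenvalue $\Lambda$ near $0$, and $\sigma(H-\Lambda)\cap\sigma(\Lambda-H)=\{0\}$. For $\varsigma=1$, $\Lambda$ is the lowest eigenvalue. For $\varsigma=-1$, we have $c=\sqrt3e_1$ and $H$ is variational.

The nonlinear eigenvector is $\omega(t)=e^{t\sK}\Omega$, with $[\omega]=1/3$ and $\lambda=0$. As $\chi'(0)=0$, we have $G=0$. So $F(t)$ is self-adjoint with eigenvalues $\pm1,\pm2$.

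\medskip
\noindent{\it Normal form.} Let $w=e^{-t\sK}v^\eps$ and $z_j=w_j/w_0$ for $j=1,2$. Then $z(0)=0$ and $\dist(v^\eps,\C\omega)=|z|/\sqrt{1+|z|^2}$. With $Y=2\re(z_1+z_2)$, we have $[v^\eps]-\frac13=\frac13Y+O(|z|^2)$. Writing $O_3$ for $O((|z|+\eps)^3)$, we find
\begin{align*}
\eps\dot z_1&=-iz_1-\tfrac{iq}9Y^2+\eps(1-z_2)+O_3,\\
\eps\dot z_2&=-2i\varsigma z_2+\tfrac{i\varsigma q}9Y^2-\eps(1-z_1)+O_3 .
\end{align*}
Set $\zeta_1=z_1+i\eps$. Set $\zeta_2=z_2-i\eps/2$ if $\varsigma=1$, and $\zeta_2=\bar z_2-i\eps/2$ if $\varsigma=-1$. In both cases $Y=2\re(\zeta_1+\zeta_2)$, and
\[
\eps\dot\zeta_1=-i\zeta_1-\tfrac{iq}9Y^2+\eps l_1+O_3,\qquad\eps\dot\zeta_2=-2i\zeta_2+\tfrac{iq}9Y^2+\eps l_2+O_3 .
\]
Here $l_1$ is a linear combination of $\zeta_2,\bar\zeta_2,\eps$, and $l_2$ one of $\zeta_1,\bar\zeta_1,\eps$, with constant coefficients.

Assign the frequencies $j,-j,0$ to $\zeta_j,\bar\zeta_j,\eps$. A quadratic term $\mathsf m$ of frequency $k\ne j$ in the $j$-th equation is removed, up to $O_3$, by adding $\mathsf m/(i(k-j))$ to $\zeta_j$. Removing all such terms defines coordinates $a=\zeta+O((|\zeta|+\eps)^2)$ on a neighbourhood of $0$ independent of $\eps$. Only $\bar\zeta_1\zeta_2$ survives in the first equation, and only $\zeta_1^2$ in the second. Thus
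\[
\eps\dot a=-i(a_1,2a_2)+\tfrac q9\nabla I(a)+O\big((|a|+\eps)^3\big),\qquad a(0)=\eps(i,-i/2)+O(\eps^2),
\]
where $I(a)=\im(\bar a_1^2a_2)$ and $\nabla I=(-2i\bar a_1a_2,\,ia_1^2)$ is its gradient on $\R^4$.

\medskip
\noindent{\it An invariant cone.} Put $r=|a|$ and $\theta=I/r^3$. Both are preserved by the linear part of the flow. Since $I$ is homogeneous of degree $3$, we have for $\eps\le r\le r_0$, with $r_0$ small,
\[
\eps\dot r=\tfrac q3\theta r^2+O(r^3),\qquad\eps\dot\theta=\tfrac q9\,r\big(r^{-4}|\nabla I|^2-9\theta^2\big)+O(r^2).
\]
The inequality of arithmetic and geometric means gives
\[
|\nabla I|^2=4|a_1|^2|a_2|^2+|a_1|^4\ge3\cdot2^{2/3}|I|^{4/3}.
\]
At $\theta=1/4$, therefore, $r^{-4}|\nabla I|^2-9\theta^2\ge\frac34-\frac9{16}>0$. We can thus choose $r_0$ independent of $\eps$ so that, for $\eps\le r\le r_0$,
\[
\theta=\tfrac14\ \Longrightarrow\ \dot\theta>0,\qquad\qquad\theta\ge\tfrac14\ \Longrightarrow\ \eps\dot r\ge\tfrac q{13}r^2 .
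\]
As $\eps\to0$, we have $r(0)/\eps\to\sqrt5/2>1$ and $\theta(0)\to4/(5\sqrt5)>1/4$. So for small $\eps$, the inequalities $\theta>1/4$ and $r>\eps$ persist until $r$ reaches $r_0$. Up to that time,
\[
0<\frac\eps{r(t)}\le\frac\eps{r(0)}-\frac{qt}{13}<1-\frac t{t_1}.
\]
Hence $r$ reaches $r_0$ before $t_1$. At that moment $|z|\ge r_0/2$, provided $r_0$ and then $\eps$ are small enough. \qed

\section{A gap alone does not suffice, even for short times}

We prove Theorem~\ref{thm:counter} b). Keep $e_1$, $\Omega$ and $\sK$ as above, put $d=2\delta/9$, and let
\[
H(t,x)=e^{t\sK}\diag(0,1,-1-d)\,e^{-t\sK}+\delta(x-\tfrac13)\,|e_1\ket\bra e_1| .
\]
This Hamiltonian is real and variational, and satisfies {\bf H$_0$}--{\bf H$_2$} for its middle eigenvalue. Again $\omega(t)=e^{t\sK}\Omega$.

At $t=0$ we have $L=\diag(1,-1-d)$ and $Gz=d\re(z_1+z_2)\,(1,1)$. The invertible operator $A=A(0)$ exchanges real and imaginary vectors. On real vectors,
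\[
-A^2=L(L+G)=\begin{pmatrix}1+d&d\\-d(1+d)&1+d\end{pmatrix},
\]
whose eigenvalues $1+d\pm id\sqrt{1+d}$ are not real. So $A$ has no imaginary eigenvalue, and no non-zero orbit of $e^{\tau A}$ is bounded on $\R$.

Now $\beta(0)\ne0$. By Remark~\ref{rem:main} ii), $\|e^{\tau A}\beta(0)\|$ is even in $\tau$, so it is unbounded for $\tau\ge0$. If \eqref{goal} held on some interval, we would have $\|u\|\le\rho$ there for all small $\eps$. By \eqref{frozen}, $u(\eps\tau)\to-e^{\tau A}\beta(0)$ for each $\tau\ge0$. This would give $\|e^{\tau A}\beta(0)\|\le\rho$ for all $\tau\ge0$, a contradiction. \qed

\end{document}
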